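\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[textheight=8.85in, textwidth=6.7in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}

\title[Congruences for MacMahon's sums-of-divisors]{Congruences for MacMahon's sums-of-divisors by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the congruences of Amdeberhan--Ono--Singh for the coefficients $MO(a;n)$ of MacMahon's series $\U_a(q)$, which include
$$
MO(11m+10;11n+7)\equiv 0\pmod{11}\quad\text{and}\quad MO(17m+16;17n+15)\equiv 0\pmod{17}.
$$
The proof exhibits the factor responsible for the vanishing. For instance, if $a\equiv 10\pmod{11}$, then $MO(a;n)$ is congruent modulo $11$ to $1-8n$ times the $n$th coefficient of $E_6(q)^3\,\U_a(q)$. We use only the Jacobi triple product and identities from Ramanujan's 1916 paper on Eisenstein series. The explicit formula for $\U_a(q)$ in terms of $E_2$, $E_4$ and $E_6$ follows from the same differential equation.
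\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The divisor sum $\sigma_1(n)$, where $\sigma_\nu(n):=\sum_{d\mid n}d^\nu$, adds up the multiplicities in the partitions of $n$ that have a single part size. MacMahon \cite{MacMahon} allowed $a$ part sizes and multiplied their multiplicities. This led him to the series
\begin{equation}\label{Mac}
\U_a(q)=\sum_{n\geq0}MO(a;n)\,q^n:=\sum_{0<k_1<\cdots<k_a}\frac{q^{k_1+\cdots+k_a}}{(1-q^{k_1})^2\cdots(1-q^{k_a})^2},
\end{equation}
with $\U_0(q):=1$. Amdeberhan--Andrews--Tauraso \cite{AAT} found Ramanujan-type congruences for these coefficients, and they conjectured that $MO(10;11n+7)\equiv0\pmod{11}$. Amdeberhan--Ono--Singh \cite[Th.~1.5 and 1.6]{AOS} settled the conjecture as part of the following theorem, which is our subject.

\begin{theorem}[Amdeberhan--Ono--Singh]\label{Main}
For all integers $m,n\geq0$, the following hold.

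\noindent
(i) $MO(3m+2;3n+1)\equiv MO(3m+2;3n+2)\equiv0\pmod 3$.

\noindent
(ii) $MO(11m+10;11n+7)\equiv0\pmod{11}$.

\noindent
(iii) $MO(17m+16;17n+15)\equiv0\pmod{17}$.
\end{theorem}

The proof in \cite{AOS} applies an identity of Andrews--Rose \cite{AR} to pass to the $3$-colored partition function $c_3(n)$. The difficulty then lies in the congruences
\begin{equation}\label{c3}
c_3(11n+7)\equiv0\pmod{11}\qquad\text{and}\qquad c_3(17n+15)\equiv0\pmod{17}.
\end{equation}
The first is quoted from Gordon \cite{Gordon}, and the second comes from a Hecke operator calculation in weight $24$. Sellers--Tauraso \cite{ST} reprove (ii) by the same reduction, quoting Kiming--Olsson \cite{KO}. One can also obtain \eqref{c3} from Macdonald's expansions \cite{Macdonald} of $\eta^8$ and $\eta^{14}$ as binary theta series, much as Zagier \cite{Zagier} treats Ramanujan's congruences for $p(n)$. Gnang--Zeilberger \cite{GZ} tried Hirschhorn's elementary dissection method on the congruence modulo $17$, and they found that it fails there.

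Our proof does not pass through \eqref{c3}. It needs no Hecke operators, Sturm bounds, dissections, Macdonald identities, or machine calculation. Let $\Theta:=q\frac{d}{dq}$, and denote the Eisenstein series $E_2$, $E_4$ and $E_6$ by
$$
P:=1-24\sum_{n\geq1}\sigma_1(n)q^n,\qquad Q:=1+240\sum_{n\geq1}\sigma_3(n)q^n,\qquad R:=1-504\sum_{n\geq1}\sigma_5(n)q^n.
$$
We also let $\delta:=Q^3-R^2$. Parts (ii) and (iii) are read off from the next statement, because $1-8\Theta$ multiplies the coefficient of $q^n$ by $1-8n$.

\begin{theorem}\label{Derivative}
If $\ell\in\{11,17\}$, then there is an $f_\ell\in\Z[Q,R]$ such that every positive integer $a\equiv-1\pmod\ell$ satisfies
$$
\U_a\equiv(1-8\Theta)\left(f_\ell\cdot\U_a\right)\pmod\ell.
$$
For $\ell=11$, one may take $f_{11}=R^3$.
\end{theorem}

\begin{example}
We have $\U_{10}=q^{55}+3q^{56}+9q^{57}+22q^{58}+\cdots$, while
$$
R^3\,\U_{10}\equiv q^{55}+9q^{56}+6q^{57}+0q^{58}+\cdots\pmod{11}.
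$$
Multiplying these four coefficients by $1-8n\equiv 1,4,7,10$ returns $1,3,9,0$ modulo $11$.
\end{example}

\begin{remark}
The idea of proving a congruence by writing a series as a derivative modulo $\ell$, using $P$, $Q$ and $R$, is due to Ramanujan \cite{Rama21}, who did this for $\delta^5$ modulo $11$. What we add is a way to obtain the antiderivative at once: we raise the congruence $E_{\ell-1}\equiv1\pmod\ell$ to a suitable power and integrate it as a polynomial in $R$. We have not found this step, or Theorem~\ref{Derivative}, in the literature.
\end{remark}

The differential equation behind these results also gives a quick proof of the explicit formula \cite[Th.~1.3]{AOS} for $\U_a$. To state it, let $c(0,0,0):=1$, let $c(\alpha,\beta,\gamma):=0$ when an argument is negative, and in all other cases let
\begin{equation}\label{cdef}
\begin{split}
c(\alpha,\beta,\gamma):={}&-\tfrac13(2\alpha+8\beta+12\gamma+1)\,c(\alpha-1,\beta,\gamma)+\tfrac23(\alpha+1)\,c(\alpha+1,\beta-1,\gamma)\\
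&+\tfrac83(\beta+1)\,c(\alpha,\beta+1,\gamma-1)+4(\gamma+1)\,c(\alpha,\beta-2,\gamma+1).
\end{split}
\end{equation}
For $0\leq t\leq a$, we put
\begin{equation}\label{wdef}
w_t(a):=\frac{\binom{2a}{a}}{16^a(2a+1)}\sum_{0\leq j_1<\cdots<j_t<a}\ \prod_{i=1}^t\frac1{(2j_i+1)^2}.
\end{equation}

\begin{theorem}[Amdeberhan--Ono--Singh]\label{Explicit}
For every integer $a\geq0$, we have
$$
\U_a=\sum_{t=0}^a w_t(a)\sum_{\substack{\alpha,\beta,\gamma\geq0\\ \alpha+2\beta+3\gamma=t}}c(\alpha,\beta,\gamma)\,P^\alpha Q^\beta R^\gamma.
$$
\end{theorem}

\begin{remark}
Bachmann \cite{Bachmann} expresses $\U_a$ through Eisenstein series by a different method, based on quasi-shuffle products. The results of \cite{AOS} on limits, on density, and on the allied series $\U_a^\star$ are not treated here.
\end{remark}

Section~\ref{Section2} lists the classical identities that we use, derives a differential equation for $\U_a$, and proves Theorems~\ref{Main} and~\ref{Derivative}. Section~\ref{Section3}, which is not needed for the congruences, proves Theorem~\ref{Explicit}.

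\section{Proofs of Theorems~\ref{Main} and~\ref{Derivative}}\label{Section2}

Congruences between series in $\Z[[q]]$ are understood coefficientwise.

\subsection{Nuts and Bolts}

Everything that we quote is contained in the next three displays. The first is the Jacobi triple product \cite[Ch.~21]{WW}, in the form
\begin{equation}\label{JTP}
\sum_{n\geq0}(-1)^nq^{\frac{(2n+1)^2}8}\sin\big((2n+1)x\big)=q^{\frac18}\sin x\prod_{k\geq1}(1-q^k)(1-2q^k\cos2x+q^{2k}).
\end{equation}
From Ramanujan \cite{Rama16}, we take the differential equations
\begin{equation}\label{ODE}
\Theta P=\frac{P^2-Q}{12},\qquad\Theta Q=\frac{PQ-R}{3},\qquad\Theta R=\frac{PR-Q^2}{2},
\end{equation}
together with the entries for $E_{10}$ and $E_{16}$ in his Table~I:
\begin{equation}\label{Table}
QR=1-264\sum_{n\geq1}\sigma_9(n)q^n,\qquad 1617Q^4+2000QR^2=3617+16320\sum_{n\geq1}\sigma_{15}(n)q^n.
\end{equation}

By \eqref{ODE}, we have $\Theta\delta=P\delta$. Since $264=11\cdot24$ and $16320=17\cdot960$, the identities \eqref{Table} reduce to $QR\equiv1\pmod{11}$ and $2Q^4+11QR^2\equiv13\pmod{17}$. Multiplying the latter by $4$ and substituting $Q^3=R^2+\delta$, we arrive at
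\begin{equation}\label{One}
QR\equiv1\pmod{11}\qquad\text{and}\qquad Q(R^2+8\delta)\equiv1\pmod{17}.
\end{equation}

The following lemma is the recursion of Andrews--Rose \cite[Cor.~3]{AR}. We include a proof, which is the heat equation for \eqref{JTP}.

\begin{lemma}\label{Heat}
For every integer $a\geq0$, we have
$$
8(a+1)(2a+3)\,\U_{a+1}=\big((2a+1)^2-P-8\Theta\big)\,\U_a.
$$
\end{lemma}

\begin{proof}
Let $s:=\sin x$ and $\psi:=q^{1/8}\prod_{k\geq1}(1-q^k)^3$. Logarithmic differentiation gives $8\Theta\psi=P\psi$. Since $1-2q^k\cos2x+q^{2k}=(1-q^k)^2+4q^ks^2$, the right side of \eqref{JTP} equals
$$
\psi\, s\prod_{k\geq1}\left(1+\frac{4s^2q^k}{(1-q^k)^2}\right)=\sum_{a\geq0}4^a\,\psi\,\U_a\,s^{2a+1}.
$$
Each power of $q$ is multiplied here by a polynomial in $s$, so we may differentiate termwise. The operator $\partial_x^2+8\Theta$ kills every term on the left of \eqref{JTP}. On the right, we have
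$$
\partial_x^2(s^k)=k(k-1)s^{k-2}-k^2s^k\qquad\text{and}\qquad 8\Theta(\psi\,\U_a)=\psi\cdot(P+8\Theta)\,\U_a.
$$
The vanishing of the coefficient of $s^{2a+1}$, after division by $4^a\psi$, is the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{Derivative}}

If $a\equiv-1\pmod\ell$, then Lemma~\ref{Heat} becomes
\begin{equation}\label{Key}
(1-8\Theta)\,\U_a\equiv P\,\U_a\pmod\ell.
\end{equation}
By the product rule, every $f\in\Z[[q]]$ then satisfies
$$
(1-8\Theta)(f\,\U_a)\equiv(Pf-8\Theta f)\,\U_a\pmod\ell.
$$
It therefore suffices to find $f_\ell\in\Z[Q,R]$ with $(P-8\Theta)f_\ell\equiv1\pmod\ell$. For $k\geq1$ and $j\geq0$, the formulas for $\Theta R$ and $\Theta\delta$ give
\begin{equation}\label{Monomial}
(P-8\Theta)(R^k\delta^j)=(1-4k-8j)\,PR^k\delta^j+4k\,Q^2R^{k-1}\delta^j.
\end{equation}

For $\ell=11$, we take $k=3$ and $j=0$. By \eqref{One}, we obtain
$$
(P-8\Theta)R^3=-11PR^3+12(QR)^2\equiv1\pmod{11}.
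$$

For $\ell=17$, we take $k=13-2j$ with $0\leq j\leq6$. Then $1-4k-8j=-51\equiv0\pmod{17}$, and $4k$ is invertible modulo $17$. Hence \eqref{Monomial} shows that $Q^2$ times any integral form of degree $6$ in $R^2$ and $\delta$ is congruent to $(P-8\Theta)f$ for some $f\in\Z[R,\delta]$. The constant $1$ is congruent to such a product, because \eqref{One} gives
$$
1\equiv Q^5(R^2+8\delta)^5=Q^2\cdot(R^2+\delta)(R^2+8\delta)^5\pmod{17}.
$$
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{Main}}

The derivation of \eqref{Key} is also valid for $\ell=3$. As $P\equiv1\pmod3$, it says that $n\cdot MO(3m+2;n)\equiv0\pmod3$ for all $n$, which is (i). For $\ell\in\{11,17\}$ and $a\equiv-1\pmod\ell$, Theorem~\ref{Derivative} shows that $\ell$ divides $MO(a;N)$ whenever $\ell$ divides $1-8N$. Since $1-8\cdot7=-5\cdot11$ and $1-8\cdot15=-7\cdot17$, we obtain (ii) and (iii). \qed

\begin{remark}
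The proof does not require $f_{17}$ to be computed. If one does expand the sextic form and divide its coefficients by $4(13-2j)$ modulo $17$, the result is
$$
f_{17}=R^{13}-R^{11}\delta+9R^7\delta^3+5R^5\delta^4+6R^3\delta^5-2R\delta^6.
$$
\end{remark}

\begin{remark}
The left side of Lemma~\ref{Heat} also vanishes modulo $\ell$ when $\ell\mid 2a+3$. In that case $(2a+1)^2\equiv4$, and the same argument gives $\U_a\equiv(4-8\Theta)(f_\ell\,\U_a)\pmod\ell$. This recovers the congruence $MO(11m+4;11n+6)\equiv0\pmod{11}$ of Sellers--Tauraso \cite{ST}, and it gives the analogue $MO(17m+7;17n+9)\equiv0\pmod{17}$.
\end{remark}

\section{Proof of Theorem~\ref{Explicit}}\label{Section3}

Let $\mathcal D$ be the operator $-P-8\Theta$. Iterating Lemma~\ref{Heat} from $\U_0=1$, we find that
$$
\U_a=\frac1{4^a(2a+1)!}\left(\prod_{j=0}^{a-1}\big((2j+1)^2+\mathcal D\big)\right)(1)=\sum_{t=0}^aw_t(a)\,\mathcal D^t(1).
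$$
For the second equality, expand the product and compare with \eqref{wdef}, using $\prod_{j=0}^{a-1}(2j+1)=(2a)!/(2^aa!)$. Next, \eqref{ODE} gives
\begin{equation*}
\begin{split}
\mathcal D(P^\alpha Q^\beta R^\gamma)={}&-\tfrac13(2\alpha+8\beta+12\gamma+3)\,P^{\alpha+1}Q^\beta R^\gamma+\tfrac23\alpha\,P^{\alpha-1}Q^{\beta+1}R^\gamma\\
&+\tfrac83\beta\,P^\alpha Q^{\beta-1}R^{\gamma+1}+4\gamma\,P^\alpha Q^{\beta+2}R^{\gamma-1}.
\end{split}
\end{equation*}
Each term on the right raises $\alpha+2\beta+3\gamma$ by one. After shifting indices, the four coefficients are those in \eqref{cdef}. Induction on $t$ therefore shows that
$$
\mathcal D^t(1)=\sum_{\substack{\alpha,\beta,\gamma\geq0\\ \alpha+2\beta+3\gamma=t}}c(\alpha,\beta,\gamma)\,P^\alpha Q^\beta R^\gamma,
$$
and the theorem follows. \qed

\end{document}
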